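\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}

\newcommand{\G}{\Gamma}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Random subgroups meeting every conjugacy class]{Hyperbolic groups have proper invariant random subgroups meeting every conjugacy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gelander proved that a non-elementary convergence group has a proper subgroup meeting every conjugacy class. We show that in every non-elementary hyperbolic group, and in every torsion-free relatively hyperbolic one, such a subgroup can be chosen at random with a conjugation-invariant law. For general convergence groups this is false.
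\end{abstract}

\maketitle

\section{Introduction}

Wiegold \cite{W} found, in each non-abelian free group, a proper subgroup meeting every conjugacy class. Gelander \cite{Ge} did the same in all non-elementary convergence groups, which settled a question of Kantor, Lubotzky and Shalev \cite{KLS} about hyperbolic groups. These subgroups are confined to a small part of the boundary, so their conjugates accumulate at the trivial group, modulo a finite kernel. We prove that for hyperbolic groups no direction needs to be preferred: the subgroups in question carry a conjugation-invariant probability measure. Torsion is allowed, and residual finiteness is not assumed.

\subsection{Invariable generation}
A group is \emph{invariably generated} if none of its proper subgroups meets all conjugacy classes. By Jordan's theorem finite groups have this property: in a transitive action on a finite set with at least two points, some element has no fixed point.

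The main theorem of \cite{Ge} concerns a non-elementary group with a faithful minimal convergence action. It provides representatives of the non-trivial conjugacy classes which generate a proper subgroup, and this subgroup is the free product of the corresponding cyclic groups. Bestvina and Fujiwara \cite[Theorem 7.1]{BF} then showed that no acylindrically hyperbolic group is invariably generated. In both cases the conclusion of Jordan's theorem fails for an action on an infinite set, where the invariant measure is infinite. We are concerned with its failure when the invariant measure is finite.

\subsection{Invariant random subgroups}
An \emph{invariant random subgroup} (IRS) of a countable group is a random subgroup whose law is invariant under conjugation \cite{AGV}. If an IRS almost surely meets every conjugacy class, then it contains each given element with positive probability.

Free groups have a large supply of IRSs \cite{Bo}. Glasner and Hase \cite{GH} constructed faithful non-trivial IRSs in all acylindrically hyperbolic groups. Their examples lie inside a free normal subgroup of infinite index, and so miss every class outside it. Raimbault \cite{Ra} found faithful IRSs contained in no proper normal subgroup for certain reflection groups.

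Relatively hyperbolic groups are understood to be finitely generated, with finitely many proper peripheral subgroups. Our main result is the following.

\begin{theorem}\label{main}
Let $\G$ be a non-elementary hyperbolic group, or a non-elementary torsion-free relatively hyperbolic group. Then $\G$ has an ergodic IRS which almost surely has infinite index and meets every conjugacy class. If $\G$ is hyperbolic, this IRS may be chosen to contain, almost surely, a conjugate of every quasi-convex subgroup of infinite index.
\end{theorem}

Independence of the representatives can be retained too.

\begin{theorem}\label{lox}
Let $\G$ be a non-elementary group of isometries acting properly discontinuously on a proper geodesic hyperbolic space. Then $\G$ has an ergodic IRS which almost surely has infinite index and is freely generated by a set consisting of exactly one representative of each loxodromic conjugacy class.
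\end{theorem}

For a torsion-free hyperbolic group, almost every sample of this IRS satisfies the full conclusion of the main theorem of \cite{Ge}.

\begin{corollary}\label{pmp}
Every group as in Theorem \ref{main} has an ergodic probability measure preserving action with infinite orbits in which each element fixes a set of positive measure.
\end{corollary}

Theorem \ref{main} covers fewer groups than \cite{Ge} and \cite{BF}, and some restriction is necessary. It fails for a relatively hyperbolic group with torsion, hence for a convergence group, and for a torsion-free acylindrically hyperbolic group (Proposition \ref{counter}). We do not know whether Theorem \ref{lox} extends to all convergence groups.

To build the IRS we explore a hyperbolic graph from a root and adjoin free factors at random. The probabilities are arranged so that the result does not depend on the root, as in Curien's construction of random triangulations \cite{Cu}. The geometry is controlled by a version of the windmills of Dahmani, Guirardel and Osin \cite{DGO}. The probabilities adapt Shearer's hard-core measure \cite{Sh,SS}. That measure cannot be used directly, since one axis excludes infinitely many others. We replace the negative weight it gives to an axis by signed weights on the simplices of a Rips complex.

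\section{Definitions and basic properties of configurations}\label{sec:conf}

For hyperbolic spaces and groups see \cite{BH}. Let $X$ be a connected, locally finite, $\delta$-hyperbolic graph, with $\delta\ge1$, identified with its vertex set. Let a countable group $\G$ act on $X$ with finite stabilisers. We write $B(o,t)$ for closed balls, which are empty if $t<0$, and $(y|z)_x$ for Gromov products. The constants implied by $O(\cdot)$ are absolute. Fix integers
$$\delta\ll e\ll c\ll s\ll\rho\ll r\ll T\ll L,$$
each at least a sufficiently large absolute multiple of the preceding one.

\begin{defn}
A \emph{space of sites} is a standard Borel $\G$-space $\cY$ with a Borel equivariant assignment $Y\mapsto(C_Y,R_Y)$, where $C_Y\subset X$ is non-empty and $10\delta$-quasi-convex, and $R_Y\le\G$ fixes $Y$. We require that every geodesic $[x,\alpha x]$, with $x\in X$ and $1\ne\alpha\in R_Y$, meets $C_Y$.
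\end{defn}

Put $\phi_Y=d(\cdot,C_Y)-L$ and $N_Y=\{\phi_Y\le0\}$. We call $-\phi_Y(z)$ the \emph{depth} of $z$ in $Y$, and say that $Y$ \emph{meets} a set if $N_Y$ does. Thinness of quadrilaterals gives, for $z\in[x,y]$,
\begin{equation}\label{convex}
\phi_Y(z)\le\max\{\phi_Y(x)-d(x,z),\ \phi_Y(y)-d(y,z),\ -L\}+O(\delta).
\end{equation}

\begin{rem}\label{thicken}
Suppose only that the $C_Y$ are uniformly quasi-convex, and that $d(x,\alpha x)\to\infty$ as $d(x,C_Y)\to\infty$, uniformly in $Y$ and $1\ne\alpha\in R_Y$. Then for all large $D$, replacing each $C_Y$ by its $D$-neighbourhood gives a space of sites. Indeed, if $[x,\alpha x]$ misses this neighbourhood, then $\alpha$ moves a projection of $x$ to the $\lfloor D/2\rfloor$-neighbourhood by only $O(\delta)$.
\end{rem}

\begin{defn}
A \emph{configuration} is a set $\omega\subset\cY$ which is invariant under $H_\omega=\langle R_Y:Y\in\omega\rangle$ and whose members have pairwise disjoint sets $N_Y$. Write $N_\omega$ for the union of these sets. For $S\subset X$, let $\omega|S$ be the smallest configuration containing the members of $\omega$ that meet $S$. An \emph{$S$-state} is a configuration $A$ with $A|S=A$.
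\end{defn}

We start with a ping-pong lemma.

\begin{lem}\label{ping}
Let $H\le\G$ preserve a non-empty $q$-quasi-convex set $P$, where $q\le T$, and a set $\cV$ of sites with pairwise disjoint $N_Y$. Let $u\in\{0,e\}$, and suppose that $-4T\le\min_P\phi_Y\le-u$ for all $Y\in\cV$. Put $H'=\langle H,R_Y:Y\in\cV\rangle$.
\begin{itemize}
\item[(a)] If $g\in H'\setminus H$, every geodesic from $P$ to $gP$ meets a member of $\cV$ and has length at least $L/2$.
\item[(b)] The sets $N_Y$, $Y\in H'\cV$, are pairwise disjoint. Those with $Y\notin\cV$ are at distance at least $L/2$ from $P$.
\item[(c)] If $\widehat P=P\cup\bigcup_{Y\in\cV}\{\phi_Y\le-u\}$, then $H'\widehat P$ is $(q+O(\delta))$-quasi-convex.
\item[(d)] If $\cV=Hv$ is a free orbit, then $H'=H*R_v$, and the stabiliser of $v$ in $H'$ is $R_v$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\theta_Y(x,y)$ be the greatest depth in $Y$ reached by a geodesic from $x$ to $y$. Then $\theta_Y(x,z)\le\max\{\theta_Y(x,y),\theta_Y(y,z)\}+\delta$. For $Y\in\cV$, the set $P_Y=P\cup\bigcup_{W\in\cV\setminus\{Y\}}N_W$ is $(q+O(\delta))$-quasi-convex, so $\theta_Y\le6T$ on it. Fix $p\in P$, and say that $z$ is \emph{in front of} $Y$ if $\theta_Y(p,z)\le7T$.

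Each $z$ is in front of all but at most one member of $\cV$. Otherwise $[p,z]$ contains a point of depth greater than $6T$ in some $W$, followed by a point $y\in N_Y$ with $Y\ne W$, although $p,y\in P_W$. If $z,z'$ are in front of $Y$ and $1\neq\alpha\in R_Y$, then $\theta_Y(z,\alpha z)=L$ forces $\theta_Y(z',\alpha z)\ge L-\delta$. In particular $\alpha z$ is in front of every other member of $\cV$.

Every element of $H'$ has the form $\alpha_1\cdots\alpha_kh$, with $h\in H$, $1\ne\alpha_i\in R_{Y_i}$, $Y_i\in\cV$ and $Y_i\ne Y_{i+1}$. Applying the previous paragraph from both ends of the word gives:

\smallskip
$(*)$ If $k\ge1$, $z'\in P_{Y_1}$ and $z\in P_{Y_k}$, then every geodesic from $z'$ to $\alpha_1\cdots\alpha_kz$ reaches depth $L-O(\delta)$ in each site $\alpha_1\cdots\alpha_{i-1}Y_i$. In particular its length is at least $L/2$.
\smallskip

This proves (a). For (b) and (c), translate the two sites or points under consideration so that the first belongs to $\cV$ or $\widehat P$, with $k$ as small as possible. Since $\alpha_1$ fixes $Y_1$ and $\alpha_k$ fixes $Y_k$, either $k=0$ or $(*)$ applies. This gives the disjointness in (b), and the distance bound follows from $(*)$ with $z'\in P$. For (c), the deep points in $(*)$ cover the geodesic by segments, each having both ends in one translate of the $(q+O(\delta))$-quasi-convex set $\widehat P$.

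By $(*)$ the groups $R_Y$, $Y\in\cV$, generate their free product, which is normal in $H'$ and meets $H$ trivially. In case (d) this says that $H'=H*R_v$. If $\alpha_1\cdots\alpha_kh$ fixes $v$, then no $\alpha_i$ can remain after we delete $\alpha_1$ if $Y_1=v$, and $\alpha_k$ if $Y_k=hv$. Hence $h=1$ and the element lies in $R_v$.
\end{proof}

\begin{lem}\label{windmill}
Let $\omega$ be a configuration, $t\ge0$, $A=\omega|B(o,t)$ and $H=H_A$.
\begin{itemize}
\item[(a)] The set $HB(o,t)\cup N_A$ is $O(e)$-quasi-convex.
\item[(b)] If $y\notin N_\omega$ and $1\ne h\in H_\omega$, then every geodesic $[y,hy]$ meets $N_\omega$ and has length at least $L/2$.
\item[(c)] If $x\in B(o,t)\setminus N_A$ and $d(x,Ho)\ge t-1$, then $HB(o,t)\cap B(x,10r)\subset B(o,t+O(\delta))$.
\end{itemize}
\end{lem}

\begin{proof}
Write $A_t,H_t$ for $A,H$, and put
$$\Lambda_t=H_tB(o,t+e)\cup\bigcup_{Y\in A_t}\{\phi_Y\le-e\}.$$
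We prove by induction that $\Lambda_t$ is $e/2$-quasi-convex, which implies (a).

Suppose $t<T$. If $o$ has depth at least $2T$ in some $Y\in\omega$, then $\Lambda_t=\{\phi_Y\le-e\}$. Otherwise apply Lemma \ref{ping}, with $u=e$, to the trivial group, the set $P=B(o,t+e)$, and the members of $\omega$ meeting $B(o,t)$.

Suppose $t\ge T$, and put $P=H_{t-T}B(o,t+e)\cup\Lambda_{t-T}$. Distinct sets $\{\phi_Y\le-e\}$, $Y\in\omega$, are more than $2e$ apart. So the induction hypothesis implies:

\smallskip
$(**)$ If a segment of a geodesic with ends in $\Lambda_{t-T}$ avoids $H_{t-T}B(o,t-T+2e)$, then it lies within $e/2$ of a single set $\{\phi_Y\le-e\}$, with $Y\in A_{t-T}$.
\smallskip

Let $z$ be a point of such a geodesic outside $H_{t-T}B(o,t+e)$, and apply $(**)$ to the part within distance $e$ of $z$. Each end of this part either is at distance $e$ from $z$ or satisfies $\phi_Y\le-e$. By \eqref{convex}, $\phi_Y(z)\le-e+O(\delta)$. Every point of $P$ is joined to $\Lambda_{t-T}$ by a geodesic inside $P$, so $P$ is $O(\delta)$-quasi-convex, with an absolute constant.

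Let $\cV$ consist of the members of $\omega\setminus A_{t-T}$ which meet $H_{t-T}B(o,t)$. They miss $H_{t-T}B(o,t-T)$ and $N_{A_{t-T}}$. Thus Lemma \ref{ping} applies to $H_{t-T},P,\cV$ with $u=e$, and shows that $\Lambda_t$ is $O(\delta)$-quasi-convex. This completes the induction.

For (b), take $o=y$. Then $H_0=1$, so $h\in H_t\setminus H_{t-T}$ for some positive multiple $t$ of $T$. Now use Lemma \ref{ping}(a).

For (c), let $y\in B(ho,t)\cap B(x,10r)$ with $h\in H$. By Lemma \ref{ping}(a), $h=1$ if $t<T$, and $h\in H_{t-T}$ otherwise. In the latter case suppose that some $z\in[o,ho]$ is within $T/4$ of $x$. As $d(x,Ho)\ge t-1$, statement $(**)$ applies to the segment extending for $T/2$ on both sides of $z$. So $z$ has depth at least $T/2-O(\delta)$ in a member of $A$, contradicting $x\notin N_A$. Therefore $(o|ho)_x\ge T/4-O(\delta)$, and
$$d(y,o)-d(x,o)\le d(y,ho)-d(x,ho)+O(\delta)\le 1+O(\delta).\qedhere$$
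\end{proof}

Call $S$ \emph{round} if $B(o,t-2)\subset S\subset B(o,t)$ for some $o$ and $t\ge0$. A \emph{step} is a pair $S$, $S'=S\sqcup\{x\}$ of sets which are round for the same $o,t$. Given a step and an $S$-state $A$, we always write $H=H_A$ and $K=HS$. If $S\ne\emptyset$, Lemma \ref{windmill} gives
\begin{equation}\label{qc}
\text{geodesics with ends in }K\cup N_A\cup Hx\text{ stay within }c\text{ of }K\cup N_A,
\end{equation}
\begin{equation}\label{local}
K\cap B(x,10r)\subset B(o,t+c)\quad\text{if }x\notin K\cup N_A.
\end{equation}
A \emph{candidate} is a site $v$ with $x\in N_v$ and $N_v\cap(K\cup N_A)=\emptyset$. For a candidate put $H'=\langle H,R_v\rangle$ and $A[v]=H'(A\cup\{v\})$.

\begin{lem}\label{step}
The $S'$-states restricting to $A$ are precisely $A$ and the sets $A[v]$, where $v$ is a candidate, and these are distinct. If $S\ne\emptyset$ and $v$ is a candidate, then $Hv$ is a free orbit, and Lemma \ref{ping} applies with $P=K\cup N_A\cup Hx$, $\cV=Hv$ and $u=0$.
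\end{lem}

\begin{proof}
The case $S=\emptyset$ is clear, so assume $S\neq\emptyset$. Suppose that $N_v$ meets $hN_v$, where $1\ne h\in H$. The geodesic $[x,hx]$ has length at least $L/2$, and its midpoint is within $O(\delta)$ of $N_v$ or $hN_v$. By \eqref{convex} it reaches depth $L/8-O(\delta)$ in $v$ or $hv$, contradicting \eqref{qc}. Also $d(x,K)\le2$, so $\phi_v\ge-2$ on $P$. Hence Lemma \ref{ping} applies.

Its parts (a) and (b) show that $A[v]$ is a configuration, and that its members meeting $S$ belong to $A$. So $A[v]$ is an $S'$-state restricting to $A$, and $v$ is its unique member meeting $x$. Conversely, an $S'$-state restricting to $A$ and different from $A$ is generated by $A$ and one further site $v$ meeting $x$. This site misses $N_A$. It also misses $K$, since otherwise an $H$-translate of $v$ would meet $S$ and belong to $A$.
\end{proof}

An \emph{exploration from $o$} is a sequence of steps, starting from $\emptyset$, which adds the vertices of $X$ in order of their distance from $o$. Following the restrictions of $\omega$ along an exploration, Lemmas \ref{ping} and \ref{step} give:

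\begin{cor}\label{free}
For every configuration $\omega$, the group $H_\omega$ is the free product of the groups $R_v$, where $v$ runs over the candidates added during the exploration. These represent each $H_\omega$-orbit in $\omega$ exactly once. The stabiliser in $H_\omega$ of $Y\in\omega$ is $R_Y$.
\end{cor}

\section{Invariant random configurations}\label{sec:random}

Let $M$ be an invariant measure on $\cY$ with $M\{Y:x\in N_Y\}<\infty$ for all $x$. We designate an invariant set of sites as \emph{cusps}, with only finitely many meeting each vertex, and call the other sites \emph{ordinary}. Cusps are needed only for relatively hyperbolic groups.

For a site $Y$ and a non-empty set $\sigma\subset N_Y$ of diameter at most $\rho$, define the \emph{zone}
$$E(Y,\sigma)=\{p\in N_Y: d(p,y)\le r\text{ for all }y\in\sigma\}.$$
An \emph{ordinary ghost} is a pair $(\sigma,E)$ arising in this way from an ordinary site. Its zone is $E$ and its weight is
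$$w(\sigma,E)=(-1)^{|\sigma|}M\{Y\text{ ordinary}:\sigma\subset N_Y,\ E(Y,\sigma)=E\}.$$
A \emph{cusp ghost} is a pair $(\sigma,Y)$ with $Y$ a cusp, and its zone is $E(Y,\sigma)$. We assume $m=M(\{Y\})<1$, and give this ghost weight $-m$ if $|\sigma|$ is odd and $m/(1-m)$ if $|\sigma|$ is even.

Distinct ghosts are \emph{adjacent} if their zones intersect and they do not belong to the same cusp. Let $n(g)$ be the number of cusp ghosts adjacent to $g$. We call $M$ \emph{small} if, for every ghost $g$,
\begin{equation}\label{small}
\sum_{g'}2^{n(g')}|w(g')|\le\tfrac14,
\end{equation}
where $g'$ runs over $g$ and its ordinary neighbours.

Let $S$ be round and $A$ an $S$-state. The vertices of the graph $G(S,A)$ are the $H_A$-orbits of ghosts with $\sigma\subset H_AS$ and with zone disjoint from $N_A$. Two orbits are joined if they contain adjacent ghosts. This graph is finite, and it has no loops by Lemma \ref{windmill}(b). For an induced subgraph $G$ put
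$$Z(G)=\sum_{I\subset G\text{ independent}}\ \prod_{g\in I}w(g),$$
and write $Z(S,A)=Z(G(S,A))$.

The next lemma is an instance of Dobrushin's criterion; see \cite{SS}.

\begin{lem}\label{positive}
If $M$ is small then $Z(G)>0$. If $G'$ is obtained from $G$ by deleting the orbits of the neighbours of a ghost $g$, then $Z(G')\ge2^{-n(g)-1}Z(G)$.
\end{lem}

\begin{proof}
Put $\xi_g=2^{n(g)+1}|w(g)|$ for ordinary ghosts and $\xi_g=1/2$ for cusp ghosts. By \eqref{small},
$$\prod_{g'\sim g}(1-\xi_{g'})\ge2^{-n(g)-1},\qquad |w(g)|\le\xi_g\prod_{g'\sim g}(1-\xi_{g'}).$$
For a vertex $g$ we have $Z(G)=Z(G-g)+w(g)Z(G-g-\{g':g'\sim g\})$. Induction on the number of vertices gives $1-\xi_g\le Z(G)/Z(G-g)\le1+\xi_g$. Both assertions follow.
\end{proof}

Consider a step and a state with $S\ne\emptyset$ and $x\notin K\cup N_A$. An \emph{obstacle} is either the set $N_A$ or an \emph{old zone}, meaning a set $E(Y',\sigma')$ with $\sigma'\subset K$. For a site $Y$ meeting $x$, let $\Sigma_Y$ be the collection of sets $\sigma\subset N_Y\cap(K\cup\{x\})$ of diameter at most $\rho$ which contain $x$. The following refines the usual contraction of the Rips complex.

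\begin{lem}\label{rips}
\begin{itemize}
\item[(a)] If $N_Y$ meets $K\cap B(x,\rho)$, there is $x'\ne x$ such that $\sigma\mapsto\sigma\triangle\{x'\}$ is an involution of $\Sigma_Y$, and paired zones meet the same obstacles.
\item[(b)] Otherwise $\Sigma_Y=\{\{x\}\}$, and $E(Y,\{x\})$ misses $N_A$ if and only if $Y$ is a candidate. In that case an old zone meets $E(Y,\{x\})$ if and only if it meets $N_Y$.
\end{itemize}
\end{lem}

\begin{proof}
Put $B=B(o,t+c)$. By \eqref{local}, it contains all points of $K$ within $10r$ of $x$. Since $d(o,x)\ge t-1$, we have
\begin{equation}\label{ball}
2(y|o)_x\ge d(x,y)-c-1\qquad(y\in B).
\end{equation}

(a) Suppose first that $N_Y$ contains a point $z\in B(o,t-2s)$. Let $x'\in[x,o]$ be at distance $s$ from $x$, so that $x'\in K$. Since $(z|o)_x\ge2s-1$, the point $x'$ is $O(\delta)$-close to $[x,z]$, and it lies in $N_Y$ by \eqref{convex}. Any $p$ with $(p|o)_x\ge s$ satisfies $d(p,x')\le d(p,x)$. By \eqref{ball}, each $y\in B\cap B(x,\rho)$ is either such a point or within $3s$ of $x$. In both cases $d(y,x')\le\rho$.

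Suppose next that $N_Y$ misses $B(o,t-2s)$. Quasi-convexity gives $(p|o)_x\le3s$ for all $p\in N_Y$. By \eqref{ball}, $N_Y\cap B\subset B(x,7s)$. Choose any $x'\in N_Y\cap K\cap B(x,\rho)$.

In both cases $x'$ defines an involution of $\Sigma_Y$, we have $d(x,x')\le7s$, and every $p\in N_Y$ with $d(p,x')>d(p,x)$ satisfies $(p|o)_x\le3s$. Let $p\in E(Y,\sigma)\setminus E(Y,\sigma\cup\{x'\})$ belong to an obstacle. Then
$$r-7s\le d(x,p)\le r,\qquad d(o,p)\ge t+r-14s.$$
We must find a point of the same obstacle in $E(Y,\sigma\cup\{x'\})$.

If the obstacle is $N_A$, consider a midpoint of $[x,p]$. It has depth at least $r/3$ in $Y$ and distance at least $t+r/3$ from $o$. By \eqref{qc} and \eqref{local}, it is within $c$ of a point $p'\in N_A$. Then $p'\in N_Y$, and $p'$ is within $r$ of every point of $\sigma\cup\{x'\}$.

If the obstacle is $E(Y',\sigma')$, then each $y\in\sigma\cup\sigma'\cup\{x'\}$ lies in $B$, and hence $(y|o)_p\ge r-15s$. The point $p'\in[p,o]$ at distance $8s$ from $p$ is therefore $O(\delta)$-close to all the geodesics $[p,y]$. It lies in $N_Y\cap N_{Y'}$ by \eqref{convex}, and $d(p',y)\le r+7s-8s+O(\delta)\le r$.

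(b) Suppose that $N_Y$ contains a point $y\in K\cup N_A$. If $d(x,y)>2s$, the point of $[x,y]$ at distance $s$ from $x$ has depth greater than $c$ in $Y$. So, by \eqref{qc}, we may assume $d(x,y)\le2s$. Then $y\notin K$, and $y\in N_A\cap E(Y,\{x\})$. This proves the first equivalence.

Now let $Y$ be a candidate, and let $p\in N_Y\cap E(Y',\sigma')$ with $d(x,p)>r$. For $y\in\sigma'$ we have $(p|y)_x\le s$. Indeed, otherwise $[x,y]$ would reach depth $s-O(\delta)$ in $Y$, contrary to \eqref{qc}. Hence the point $z\in[x,p]$ at distance $3s$ from $x$ is $O(\delta)$-close to a point of $[y,p]$ at distance at least $s$ from both ends. It follows that $z\in N_Y\cap N_{Y'}$ and $d(z,y)\le r$. So $z$ belongs to both zones.
\end{proof}

\begin{lem}\label{identity}
For every step and every $S$-state $A$,
$$Z(S,A)=Z(S',A)+\int_{\mathrm{candidates}}Z(S',A[v])\,dM(v).$$
Moreover $G(S',A[v])$ is obtained from $G(S,A)$ by deleting the orbits of the neighbours of the ghost $g_v$ given by $v$ and $\{x\}$.
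\end{lem}

\begin{proof}
If $x\in K\cup N_A$, there are no candidates and the graph does not change. Assume otherwise, and put $G=G(S,A)$.

For a candidate $v$, let $G_v\subset G$ consist of the orbits whose zones miss $HN_v$. We claim that $G(S',A[v])=G_v$. If $S=\emptyset$, both are empty. Otherwise Lemmas \ref{ping} and \ref{step} show that the translates of $K\cup N_A\cup Hx$ by elements of $H'\setminus H$, and the sites in $H'v\setminus Hv$, are at distance at least $L/2$ from $K$. So each vertex of $G(S',A[v])$ has a representative with $\sigma\subset K$, unique up to $H$. The zone of such a ghost can meet $N_{A[v]}$ only in $N_A\cup HN_v$, and no new adjacencies arise. This proves the claim, and Lemma \ref{rips}(b) gives the second assertion.

By Lemma \ref{windmill}(b), each vertex of $G(S',A)\setminus G$ has a unique representative with $x\in\sigma$, and then $\sigma\subset K\cup\{x\}$. The zones of these representatives all contain $x$. Thus a non-empty independent set of new vertices is either one ordinary ghost or a set of ghosts of one cusp.

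Fix an independent set $I\subset G$. Let $\chi(Y,\sigma)$ be $1$ if the corresponding ghost has zone disjoint from $N_A$ and has no neighbour in the orbits of $I$, and $0$ otherwise. In passing from $Z(G)$ to $Z(S',A)$, the term of $I$ is multiplied by
\begin{multline*}
1+\int_{\mathrm{ordinary}}\sum_{\sigma\in\Sigma_Y}(-1)^{|\sigma|}\chi(Y,\sigma)\,dM(Y)\\
+\sum_{Y\ \mathrm{cusp}}\Big(\prod_{\sigma\in\Sigma_Y}\big(1+w(\sigma,Y)\chi(Y,\sigma)\big)-1\Big),
\end{multline*}
where $Y$ runs over the sites meeting $x$. A site as in Lemma \ref{rips}(a) contributes zero. For cusps this uses $(1-m)(1+\frac m{1-m})=1$. By Lemma \ref{rips}(b), or directly if $S=\emptyset$, the factor is therefore $1-M\{v\text{ a candidate}:I\subset G_v\}$. Summing over $I$ finishes the proof.
\end{proof}

\begin{prop}[Main Proposition]\label{exist}
If $M$ is small, there is a $\G$-invariant random configuration $\omega$ of intensity $M$, that is, $\mathbb E|\omega\cap\mathcal A|=M(\mathcal A)$ for Borel $\mathcal A\subset\cY$. Along an exploration its restrictions form a Markov chain, in which $A$ passes to $A[v]$ with density
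$$Z(S',A[v])/Z(S,A)\ge2^{-n(g_v)-1}$$
with respect to $M$ on the candidates.
\end{prop}

\begin{proof}
Give configurations the Borel structure obtained by recording, for each vertex, the member meeting it, if there is one. We first define a reference measure $\nu$ on the states of round sets. A state $A$ with $k$ orbits under $H_A$ is generated by a list $(v_1,\dots,v_k)$ of orbit representatives, by Lemma \ref{step}. Choose such a list in a Borel way. This map is injective, and we let $\nu$ be the pullback of $M^{\otimes k}$.

Two choices of lists differ by a Borel bijection which moves each list within its orbit under $\G^k\rtimes\mathrm{Sym}(k)$. This countable group preserves $M^{\otimes k}$. So $\nu$ is independent of the choice, and is $\G$-invariant. At a step we may use the list of $A$ followed by $v$ as the list of $A[v]$. Hence $d\nu(A[v])=d\nu(A)\,dM(v)$.

For round $S$, define $d\mu_S(A)=Z(S,A)\,d\nu(A)$ on the $S$-states. By Lemmas \ref{positive} and \ref{identity}, these measures are positive, and restriction sends $\mu_{S'}$ to $\mu_S$ at every step. As $\mu_\emptyset$ has mass one, they are probability measures. An exploration from $o$ therefore gives a Markov chain of increasing states. Their union $\omega_o$ is a configuration, and $\omega_o|S$ has law $\mu_S$ whenever $B(o,t-2)\subset S\subset B(o,t)$.

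The definition of $\mu_S$ does not involve $o$. If $o'$ is adjacent to $o$, then
$$B(o,t-2)\subset B(o',t-1)\subset B(o,t),$$
so $\omega_o$ and $\omega_{o'}$ have the same law. By connectedness this law is independent of the root, and so it is $\G$-invariant. Finally, the formula for $\mu_{\{x\}}$ shows that the intensity agrees with $M$ on the sites meeting $x$, for every $x$.
\end{proof}

We also need many kinds of sites to occur in the same configuration.

\begin{prop}\label{types}
Suppose that the action of $\G$ is non-elementary, and fix $o\in X$. There is $b\ge s$, independent of $L$ and $\cY$, for which the following holds when $L\ge100b$. Let $\cY=\bigsqcup_i\cY_i$ be a countable invariant partition, and let $M$ be small, with
$$M\{Y:\phi_Y(o)\le100b\}\le\tfrac1{10},\qquad p_i:=M\{Y\in\cY_i:\phi_Y(o)=0\}>0.$$
Then, with positive probability, $\omega$ contains infinitely many $H_\omega$-orbits from every $\cY_i$.
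\end{prop}

\begin{proof}
Choose a free subgroup $\Phi\le\G$ of rank two whose orbit map is a quasi-isometric embedding. Take $b$ so large that each geodesic $[fo,f'o]$, for $f,f'\in\Phi$, lies within $b$ of the image of the path from $f$ to $f'$ in the Cayley tree of $\Phi$. The space $X\cup\partial X$ is compact and has no $\G$-fixed point. So, after increasing $b$, there is a finite set $J\subset\G$ with $Jo\subset B(o,b)$ such that for all $z,z'\in X$ some $g\in J$ satisfies $(z|gz')_o\le b$.

Call $y\in\G o$ \emph{clear} if $d(y,N_\omega)>100b$. This has probability at least $9/10$. The elements $f\in\Phi$ with $fo$ clear span an invariant random subforest of the Cayley tree, of expected degree greater than $3$. Finite trees have average degree less than $2$, so mass transport gives an infinite component with positive probability, as in \cite{Ha}. We work on this event.

Geodesics between the points of $X$ given by one component miss $N_\omega$. By Lemma \ref{windmill}(b), these points lie in distinct $H_\omega$-orbits. Translating by $H_\omega$, we get clear points $y=\gamma o$ for which $d(y,o)=d(y,H_\omega o)$ is arbitrarily large.

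Fix such a point $y$. Call $Y$ a \emph{target} if $\phi_Y(y)\le b$ and all geodesics from $o$ to $N_Y$ pass within $10b$ of $y$. We claim that the targets in $\cY_i$ have measure at least $p_i/|J|$. By the choice of $J$, there are $g\in J$ and a set of sites $Y\in\cY_i$ of at least this measure with the following properties. The point $y'=\gamma go$ has $\phi_Y(y')=0$, and a projection $z_Y$ of $y'$ to $C_Y$ satisfies $(o|z_Y)_{y'}\le2b$. Suppose that $(o|z)_{y'}>8b$ for some $z\in N_Y$. The point of $[y',z]$ at distance $4b$ from $y'$ has depth at least $4b-O(\delta)$. It is therefore $O(\delta)$-close to $[y',z_Y]$ as well as to $[y',o]$, a contradiction. This proves the claim.

Explore from $o$. For a target $Y$, consider the first step at whose end the sets $K'$ and $A'$ satisfy $N_Y\cap(K'\cup N_{A'})\ne\emptyset$. A geodesic from $o$ to a point of this intersection contains a point within $10b$ of $y$, where $\phi_Y\le11b$. Either the geodesic ends within a further $13b$, or after a further $12b$ it has depth greater than $c$ in $Y$. By quasi-convexity, the intersection contains a point $z\in B(y,23b)$.

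Since $y$ is clear, $z\in K'$. Hence $t\ge d(o,y)-23b$, and
$$[o,z]\subset B(o,t-2)\cup B(y,70b).$$
If a candidate $v$ was added at this step, then $[o,z]$ misses $HN_v$. In either case $z\in K\cup Hx$, by Lemma \ref{ping}(a). Thus $z=hx$ for a unique $h\in H$, and $h^{-1}Y$ was a candidate. Both the step and $h$ are determined by $z$.

Consequently there is a step with $t\ge d(o,y)-23b$ and $x\in\G B(o,23b)$ at which the candidates in $\cY_i$ have measure at least $p_i/(|J|\,|B(o,23b)|)$. The numbers $n(g_v)$ are bounded for such $x$. So the conditional probabilities of adding a member of $\cY_i$ have infinite sum. L\'evy's conditional Borel--Cantelli lemma and Corollary \ref{free} complete the proof.
\end{proof}

\section{Subgroups with torsion}

A \emph{block} is a pair $Y=(C_Y,R_Y)$ consisting of a non-empty subset of $X$ and a subgroup of $\G$ preserving it.

\begin{defn}
A \emph{family} is a non-zero invariant measure $M$ on blocks such that, outside a null set, the $C_Y$ are uniformly quasi-convex and $d(\cdot,C_Y)$ is unbounded on $\G o$, and such that $M\{Y:x\in C_Y\}<\infty$ for all $x$. It is \emph{tame} if it satisfies the displacement condition of Remark \ref{thicken}.
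\end{defn}

A finite subgroup of $R_Y$ may have almost fixed points far from $C_Y$, and this prevents tameness. We remove the difficulty by enlarging the blocks at random. In this section $\G$ is a non-elementary hyperbolic group with no non-trivial finite normal subgroup, and $X$ is a Cayley graph of $\G$.

\begin{prop}\label{torsion}
For every quasi-convex subgroup $Q\le\G$ of infinite index there is a tame family in which almost every $R_Y$ contains a conjugate of $Q$.
\end{prop}

We recall some standard facts. There is $\kappa$ such that, for every finite $F\le\G$, the \emph{wall}
$$W_F=\{x:d(x,fx)\le\kappa\text{ for all }f\in F\}$$
is non-empty. Each vertex lies in $W_F$ for only finitely many $F$, and there are finitely many conjugacy classes of finite subgroups. The normaliser $\G_F$ of $F$ has finitely many orbits on $W_F$, because $x^{-1}Fx$ takes finitely many values there. The same holds with any larger $\kappa$, and it follows that walls are uniformly quasi-convex. If $F\neq1$ then $\G_F$ has infinite index, since otherwise $F$ would have finite normal closure.

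Say that a family has \emph{level $k$} if $W_F$ lies within a uniformly bounded distance of $C_Y$ whenever $F\le R_Y$ is finite and $|F|>k$.

\begin{lem}\label{level}
For a family of level $k$ and each $a$ there is $a'$ with the following property. If the elements of $R_Y$ which move $x$ by at most $a$ generate a group with more than $k$ elements, then $d(x,C_Y)\le a'$. In particular, a family of level $1$ is tame.
\end{lem}

\begin{proof}
Translate $x$ to the identity. There are then finitely many possibilities for the group in question. If it is finite, its wall lies within a bounded distance of $C_Y$. If it is infinite, it contains an element of infinite order, whose axis lies within a bounded distance of any uniformly quasi-convex set that the element preserves.
\end{proof}

\begin{proof}[Proof of Proposition \ref{torsion}]
Counting measure on the translates of $(Q,Q)$ is a family. It has level $k$, where $k$ is the largest order of a finite subgroup. It suffices to pass from a family $M$ of level $k\ge2$ to a family of level $k-1$, each of whose groups contains a group of $M$. Below, $F$ denotes a subgroup of order $k$, $\Delta$ is a large parameter, and ``bounded'' means bounded independently of $\Delta$ and of the blocks.

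\smallskip
\emph{Blocks along one wall.} Let $\cY_F=\{Y:F\le R_Y\}$. For $Y\in\cY_F$, a projection to $C_Y$ of a point of $W_F$ is moved a bounded distance by $F$. So $d(C_Y,W_F)$ is bounded. For a sufficiently large fixed $a_0$, the sets
$$C_{Y,F}=\{x\in W_F:d(x,C_Y)\le a_0\}$$
are non-empty and uniformly quasi-convex, and a point at bounded distance from both $C_Y$ and $W_F$ is at bounded distance from $C_{Y,F}$. Put $R_{Y,F}=R_Y\cap\G_F$.

Joining points at a suitable bounded distance makes $F\backslash W_F$ a connected, locally finite hyperbolic graph. The group $\G_F/F$ acts on it with finite stabilisers and finitely many orbits, and it also acts on $\cY_F$. The pairs $(F\backslash C_{Y,F},R_{Y,F}/F)$ satisfy the hypothesis of Remark \ref{thicken}. This follows from Lemma \ref{level}, since $F$ together with an element outside $F$ generates a group with more than $k$ elements.

Thicken these pairs as much as needed, and apply Proposition \ref{exist}, without cusps, to $\lambda M|_{\cY_F}$. There are finitely many orbits of ghosts, so this measure is small for small $\lambda>0$. We obtain a $\G_F$-invariant random set $\omega_F\subset\cY_F$ of intensity $\lambda M$, whose members have sets $C_{Y,F}$ at mutual distance at least $\Delta$. It is invariant under $H_F=\langle R_{Y,F}:Y\in\omega_F\rangle$. If $\omega_F\ne\emptyset$, Corollary \ref{free} shows that $H_F/F$ is a free product of groups $R_{Y,F}/F$, and that the stabiliser of $Y\in\omega_F$ in $H_F$ is $R_{Y,F}$.

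Do this, with a common $\lambda$, for one $F$ in each conjugacy class, and transport the laws to the conjugates. Let $\pi_{Y,F}$ be the law of $\omega_F$ given $Y\in\omega_F$, defined by the disintegration
\begin{equation}\label{palm}
\mathbb E\sum_{Y\in\omega_F}f(Y,\omega_F)=\lambda\int_{\cY_F}\int f(Y,\eta)\,d\pi_{Y,F}(\eta)\,dM(Y).
\end{equation}
By uniqueness it is equivariant outside a null set.

\smallskip
\emph{A tree of blocks and walls.} Start with a block $Y$. Choose one $F$ from each $R_Y$-conjugacy class of subgroups of $R_Y$ of order $k$, and sample the sets $\omega_F$ independently with laws $\pi_{Y,F}$. Choose one block $Y'$ from each $H_F$-orbit in $\omega_F$ other than that of $Y$. Repeat the procedure at $Y'$, omitting the class of $F$, and continue indefinitely.

This gives a tree of groups with vertex groups $R_Y$ and $H_F$ and edge groups $R_{Y,F}$. Its fundamental group maps to $\G$, and we use this map to label its Bass--Serre tree $\cT$ equivariantly. The labels are blocks $Y$ and pairs $(F,\omega_F)$. A block vertex $Y$ has one neighbour for each $F\le R_Y$, and the neighbours of a wall vertex $(F,\omega_F)$ are the members of $\omega_F$. By equivariance of $\pi$, the law of the labelled tree does not depend on the representatives chosen. Let $\widehat C$ be the union of the sets $C_Y$ and $W_F$ occurring in $\cT$. It is preserved by the group $\widehat R$ generated by the groups $R_Y$ occurring in $\cT$.

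Consider a reduced path $Y_0,F_1,Y_1,\dots,F_m,Y_m$ in $\cT$, and let $\beta_i$ be a shortest geodesic from $C_{Y_{i-1}}$ to $C_{Y_i}$. Both sets come boundedly close to $W_{F_i}$, and their coarse intersections with it are $\Delta$ apart. Hence $\beta_i$ stays boundedly close to $W_{F_i}$, and its length is at least $\Delta$ minus a bounded amount. Traversed away from $C_{Y_i}$, both $\beta_i$ and $\beta_{i+1}$ recede from this set at unit speed. Since $F_i\ne F_{i+1}$, Lemma \ref{level} shows that they travel together for only a bounded time.

Join consecutive $\beta_i$ by geodesics, which stay boundedly close to the sets $C_{Y_i}$. For large $\Delta$, the local-to-global principle shows that the resulting path is a quasi-geodesic with bounded constants. For the same reasons, it remains one when prolonged by a shortest geodesic from $C_{Y_m}$ to a point of a further wall $W_{F_{m+1}}$. We conclude that:
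\begin{itemize}
\item[(i)] distinct block vertices, and hence all distinct vertices, have distinct labels;
\item[(ii)] $\widehat C$ is quasi-convex with a bounded constant;
\item[(iii)] in a neighbourhood of $C_Y$ whose radius tends to infinity with $\Delta$, the set $\widehat C$ consists only of $C_Y$ and the walls $W_F$ with $F\le R_Y$.
\end{itemize}

By (i), $\widehat R$ acts on $\cT$, with stabilisers $R_Y$ and $H_F$. A finite subgroup $F'\le\widehat R$ fixes a vertex. By the structure of $H_F$, it lies in some $R_Y$. If $|F'|=k$ then $W_{F'}\subset\widehat C$, and if $|F'|>k$ then $W_{F'}$ is boundedly close to $C_Y$. This is the condition for level $k-1$.

Suppose that $\sup d(\cdot,\widehat C)<\infty$. Every vertex lies on a bi-infinite geodesic, so by (ii) this supremum is at most a bounded number $a_1$. Since the groups $\G_F$ have infinite index, there is a bounded $a_2$ such that every ball of radius $a_2$ contains a point at distance greater than $a_1$ from any given $W_F$. Choose $x$ at a sufficiently large, but bounded, distance from $C_Y$. By Lemma \ref{level} and (iii), for large $\Delta$ the ball $B(x,a_1+a_2)$ meets $\widehat C$ in at most one wall. This contradicts the choice of $a_1$. So $d(\cdot,\widehat C)$ is unbounded.

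\smallskip
\emph{Forgetting the root.} Define a measure on rooted labelled trees as follows. For a block root, choose $Y$ according to $\lambda M$ and grow the tree as above. For a wall root, choose $F$ according to counting measure and $\omega_F$ according to its law restricted to $\{\omega_F\ne\emptyset\}$. Then grow the tree from one block in each $H_F$-orbit, omitting the class of $F$.

Now mark an edge at the root, using counting measure. By \eqref{palm}, the labels $(Y,F,\omega_F)$ of the marked edge have the same distribution whichever end is the root. Given these labels, the rest of the tree is grown by the same rule in both cases. So our measure is invariant under moving the root along an edge, and hence under the equivalence relation of changing the root.

By (i), each tree is a countable set of labels, from which a root can be selected in a Borel way. Therefore the measure is a measure $\widehat M$ on unrooted trees times counting measure on the vertices. As $\widehat M$ is uniquely determined, it is $\G$-invariant. Moreover
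$$\widehat M\{x\in\widehat C\}\le\lambda M\{Y:x\in C_Y\}+\#\{F:x\in W_F\}<\infty.$$
The image of $\widehat M$ under $\cT\mapsto(\widehat C,\widehat R)$ is the required family of level $k-1$.
\end{proof}

\section{The proofs of Theorems \ref{main} and \ref{lox}}

Both theorems follow from the next statement.

\begin{thm}\label{general}
Let $\G$ act non-elementarily on $X$, and let $M_1,M_2,\dots$ be tame families. Assume that each has all its sets $C_Y$ inside finitely many $\G$-orbits of vertices, with the following possible exception. If $X$ is the cusped graph of a torsion-free relatively hyperbolic group, we also allow the finitely many families of horoballs with their stabilisers. Then $\G$ has an ergodic IRS which is almost surely a free product of groups $R_Y$ from these families, with infinitely many factors from each.
\end{thm}

The cusped graph is that of \cite{GM}. It is locally finite and hyperbolic, and it is obtained from a Cayley graph by attaching a horoball along each peripheral coset. By the horoball we mean its set of vertices of positive depth. These sets are pairwise disjoint and quasi-convex, and each has one limit point. A family of horoballs is counting measure on one orbit.

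\begin{proof}
Choose $L$ as in Proposition \ref{types}. For each $i$ there are arbitrarily large $D$ with $M_i\{d(o,C_Y)=D+L\}>0$. Thickening by such a $D$ gives a space of sites $\cY_i$ with $M_i\{\phi_Y(o)=0\}>0$. Let $\cY$ be the disjoint union of the $\cY_i$, with the horoballs as cusps. We choose $\lambda_i>0$ so that $M=\sum\lambda_iM_i$ is small.

A vertex meeting two distinct cusps is at bounded distance from the Cayley graph. Hence $n(g)$ is bounded over all cusp ghosts, and we can choose the masses of the cusps so that $2^{n(g)}|w(g)|\le1/8$ for these ghosts. The ghosts of an ordinary $\cY_i$ form finitely many $\G$-orbits. Only boundedly many of them are adjacent to any one ghost, since their zones are then within $2r$ of each other. So for small $\lambda_i$ they contribute at most $2^{-i-3}$ to each sum \eqref{small}. Thus $M$ is small.

Decreasing the $\lambda_i$ further, we can apply Proposition \ref{types}. The event in its conclusion is invariant, so some ergodic component of the law of $\omega$ gives it measure one. For this component $H_\omega$ is the required IRS, by Corollary \ref{free}.
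\end{proof}

We use two elementary kinds of tame families. The first is counting measure on the translates of $(C,R)=(\langle\gamma\rangle o,\langle\gamma\rangle)$, where $\gamma$ is loxodromic. The second is a family of horoballs in a torsion-free relatively hyperbolic group.

To check tameness, suppose that $d(x_n,C)\to\infty$ while $d(x_n,\alpha_nx_n)$ is bounded, with $1\ne\alpha_n\in R$. In both cases $R$ is transitive on the possible projections of $x_n$ to $C$, so we may assume that these projections coincide. They are moved a bounded distance by $\alpha_n$. Along a subsequence, $\alpha_n=\alpha$ is therefore constant and fixes a point $\lim x_n$ outside the limit set of $C$. This is impossible, because $\alpha$ is loxodromic or parabolic with its fixed points in that limit set.

We always include the families of all loxodromic cyclic subgroups. The resulting IRS $H$ then has infinite index. Otherwise it would contain all $n$-th powers for some $n\ge1$. But $H$ has a free factor $\langle\gamma^{2n}\rangle$ with $\gamma$ loxodromic, and $\gamma^n\in H$ would centralise this factor without belonging to it.

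\begin{proof}[Proof of Theorem \ref{main}]
Let $\G$ be hyperbolic. We may divide by its maximal finite normal subgroup and pull the IRS back at the end. Apply Theorem \ref{general} to the loxodromic families together with the families of Proposition \ref{torsion}, one for each of the countably many quasi-convex subgroups of infinite index. The IRS contains a conjugate of each such subgroup, and in particular of each cyclic subgroup.

If $\G$ is torsion-free and relatively hyperbolic, every non-trivial element is loxodromic on the cusped graph or stabilises a horoball. So it is enough to use the loxodromic families and the families of horoballs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lox}]
Choose an invariant, locally finite, coarsely dense subset of the space, and join its points at a suitable bounded distance. This gives an equivariantly quasi-isometric graph $X$. Theorem \ref{general}, applied to the loxodromic families, gives an ergodic IRS $H$ of infinite index. Almost surely $H$ has a free basis $\mathcal B$ of loxodromic elements which meets each loxodromic class infinitely often.

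We change the basis inductively. At each stage we have a finite set $I$ of loxodromic elements, pairwise non-conjugate in $\G$, which freely generates the same group as a finite subset $\mathcal B_0\subset\mathcal B$. To represent a missing class, add to both sets a member of $\mathcal B\setminus\mathcal B_0$ in that class.

To absorb a given $\alpha\in\mathcal B\setminus\mathcal B_0$, choose another $\beta\in\mathcal B\setminus\mathcal B_0$ whose class is not yet represented. As $\alpha$ and $\beta$ generate a discrete free group of rank two, $\alpha\beta^k$ is loxodromic for large $k$, with translation length tending to infinity. For large $k$, add $\beta$ and $\alpha\beta^k$ to $I$, and add $\alpha$ and $\beta$ to $\mathcal B_0$. Alternating the two operations produces the required basis.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pmp}]
Let $\G$ act by conjugation on the IRS $H$ of Theorem \ref{main}. An element fixes $H$ whenever it belongs to $H$, and this has positive probability. If the orbit of $H$ were finite, its normaliser would be a subgroup of finite index meeting every conjugacy class. By Jordan's theorem $H$ would then be normal, and hence equal to $\G$.
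\end{proof}

Finally, we show that Theorem \ref{main} does not extend to the classes treated in \cite{Ge} and \cite{BF}.

\begin{prop}\label{counter}
There are a non-elementary relatively hyperbolic group and a torsion-free acylindrically hyperbolic group in which the only IRS that almost surely meets every conjugacy class is the whole group.
\end{prop}

\begin{proof}
Let $U$ be a group in which every IRS is almost surely $1$ or $U$. Let $\G=U_1*_CU_2$ be an amalgam of two copies of $U$ over a non-trivial proper subgroup. The intersection of an IRS $H$ of $\G$ with a conjugate of $U_i$ is an IRS of that conjugate. So almost surely $H$ contains each conjugate of $U_1$ or $U_2$ that it meets non-trivially. If $H$ contains a non-trivial element of $gCg^{-1}$, it then contains both $gU_1g^{-1}$ and $gU_2g^{-1}$, and equals $\G$.

For the first example let $U$ be Thompson's group $V$ and let $|C|=2$. The group $V$ is simple, and its faithful ergodic probability measure preserving actions are essentially free \cite{DM}. Since every subgroup normalises itself, $V$ has the required property. The amalgam is hyperbolic relative to $U_1$ and $U_2$.

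For the second, let $U$ be Ol'shanskii's finitely generated simple torsion-free group whose proper subgroups are cyclic \cite{Ol}. It has countably many subgroups and no proper subgroup of finite index, so every IRS is almost surely normal. Let $C$ be a maximal subgroup. By simplicity $C$ is malnormal, so the amalgam is acylindrically hyperbolic \cite{MO}.
\end{proof}

\end{document}
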